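# Diophantine Equations over ℤ: Universal Bounds by Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer, David, Haßler, Matiyasevich and Schleicher showed that a universal pair $(\nu,\delta)$ over $\mathbb N$ yields a universal pair $(11,\eta(\nu,\delta))$ over $\mathbb Z$, for an explicit function $\eta$. We give a short proof of this theorem, with a smaller degree. The earlier proof recognizes the code of a tuple by counting binary carries, and must then express a power of two and a central binomial coefficient by polynomials. Here the code is read off from the integer nearest to a sum of quotients of Lucas numbers, and those steps disappear. The proof quotes only the Chinese remainder theorem, the four squares theorem, and the classical solution of $X^2-(A^2-1)Y^2=1$.

## 0. Introduction

This note has two aims:

- to prove the main theorem of [BDHMS] in a few pages; and
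- to describe a way of packing many unknowns into one that needs no digit masks.

### 0.1. Universal Pairs

A polynomial $P\in\mathbb Z[a,z_1,\dots,z_\nu]$ *represents* a set $\mathcal A\subseteq\mathbb N$ over $\mathbb N$ if $\mathcal A$ consists of those $a\in\mathbb N$ for which $P(a,\mathbf z)=0$ has a solution $\mathbf z\in\mathbb N^\nu$. Representation over $\mathbb Z$ is defined with $\mathbf z\in\mathbb Z^\nu$. Both notions give the same class of sets, the *Diophantine* sets.

The pair $(\nu,\delta)_{\mathbb N}$ is *universal* if every Diophantine set has a representation over $\mathbb N$ with at most $\nu$ unknowns and total degree at most $\delta$. Universal pairs $(\nu,\delta)_{\mathbb Z}$ are defined likewise. Hilbert's Tenth Problem remains undecidable within the bounds of any universal pair.

### 0.2. Statement of Results

**Theorem A** (Universal pairs from $\mathbb N$ to $\mathbb Z$). *If $(\nu,\delta)_{\mathbb N}$ is universal, then so is $(11,\eta(\nu,\delta))_{\mathbb Z}$, where*

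$$\eta(\nu,\delta)=15\,616+233\,856\,\delta+233\,952\,\delta(2\delta+1)^{\nu+1}+467\,712\,\delta^2(2\delta+1)^{\nu+1}.$$

*Moreover, $\eta(\nu,\delta)$ may be replaced by the smaller number $9000\,\nu^2\delta(\delta+1)^\nu$.*

The first assertion is the main theorem of [BDHMS]. Three further published results, stated in Section 6.2 and not needed for Theorem A, turn our construction into numerical pairs.

**Corollary B** (Explicit pairs). *The pairs $(10,\,6\cdot10^{15})_{\mathbb Z}$ and $(8,\,8\cdot10^{17})_{\mathbb N}$ are universal.*

For comparison, the explicit pairs in [BDHMS] have eleven unknowns and degrees of about $1.7\cdot10^{63}$ and $9.5\cdot10^{53}$.

### 0.3. Structure of the Proof

Section 1 recalls how one inequality tests $P(a,\mathbf z)=0$, given a code $\sum z_jB^{n_j}$ whose digits $z_j$ are small. The difficulty is to guarantee, with a fixed number of unknowns, that a number is such a code.

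We use a formula that can only produce codes. An integer $r$ determines a tuple, namely its distances to the nearest multiples of given moduli $m_1,\dots,m_N$. These distances are automatically small, and the Chinese remainder theorem lets us prescribe them. After collecting facts about a Lucas sequence $\psi_n$ in Section 2, we show in Section 3 that a single rounding extracts the code of the squared distances from $\psi_r$ and the $\psi_{m_i}$ (Theorem I).

For $m_i=1+ib$, all the $\psi_{m_i}$ are polynomials in the $b$-th solution of one Pell equation. Section 4 describes this solution by Diophantine conditions (Theorem II). These contain an auxiliary Lucas number whose index is nearly free, and that number serves as $\psi_r$. Section 5 assembles the polynomial (Theorem III), and Section 6 deduces the results above. The degree is bounded in the appendix.

### 0.4. Related Work

The proof in [BDHMS] follows Sun's eleven unknowns theorem [Sun21], which builds on Matiyasevich's nine unknowns theorem over $\mathbb N$ [Jon]. It uses binary masks and carry counting to reach a divisibility condition on a central binomial coefficient. It then expresses this coefficient and a power of two through two Lucas sequences, and applies the general relation-combining theorem of [MR].

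Sun [Sun26a] has since replaced the two sequences by one, using a generating function, and has reached nine integer unknowns with degree about $1.4\cdot10^{38}$. That proof still takes the binomial coding of [Sun21] and the relation-combining theorem as inputs. Our Theorem III has the same form as Theorem 1.1(i) there and needs neither input. According to [Sun26b], Sun and Xie have obtained five integer unknowns. We have not seen their proof and cannot compare methods with it. We claim no record for the number of unknowns.

Several of our ingredients are known, and we reprove them in the form needed.

- Lemma 1.2 is the multinomial device of Matiyasevich and Robinson [MR]. Lemma 5.1 is a variant of the simplest case of their relation-combining theorem.
- Lemma 2.1 is classical; its last item is Matiyasevich's [Mat].
- Theorem II is Matiyasevich's argument [Mat] in its Pell form [Dav]. The product of coprime squares comes from [MR], the polynomial $G$ appears in [JSWW], and versions with integer unknowns are due to Sun [Sun92].
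- The moduli $1+ib$ are Gödel's [Göd].

What we believe to be new is Theorem I and its use in place of the binomial coding. Unlike [BDHMS], the present proof has not been formally verified.

### 0.5. Notation

We have $0\in\mathbb N$, and $\square$ is the set of perfect squares. For $m\ge1$, let $\langle r\rangle_m$ be the distance from $r$ to the nearest multiple of $m$, so $0\le\langle r\rangle_m\le m/2$. For $\mathbf i\in\mathbb N^\nu$ put $\|\mathbf i\|=\sum i_j$, $\mathbf i!=\prod i_j!$ and $\mathbf z^{\mathbf i}=\prod z_j^{i_j}$.

## 1. Encoding the Value of a Polynomial

Fix $\nu,\delta\ge1$ and an integer polynomial of total degree at most $\delta$,

$$P(a,\mathbf z)=\sum_{\|\mathbf i\|\le\delta}p_{\mathbf i}(a)\,\mathbf z^{\mathbf i}.$$

Fix also positive integers $\mathbf n=(n_1,\dots,n_\nu)$ that are *separating*: the scalar products $\mathbf i\cdot\mathbf n$ with $\|\mathbf i\|\le\delta$ are pairwise distinct. For example, $n_j=(\delta+1)^{j-1}$ is separating, by uniqueness of expansions in base $\delta+1$. Put $T=\delta\max_j n_j$. The $n_j$ are distinct, so $T\ge\nu$.

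**Definition 1.1** (Code and test polynomial). Set

$$\begin{aligned}
\operatorname{code}(\mathbf z,B)&=\sum_{j=1}^\nu z_jB^{n_j},\\
C(a,B)&=\sum_{\|\mathbf i\|\le\delta}\mathbf i!\,(\delta-\|\mathbf i\|)!\;p_{\mathbf i}(a)\,B^{T-\mathbf i\cdot\mathbf n},\\
V&=(1+g)^\delta\,C(a,B)-kB^{T+1}.
\end{aligned}$$

**Lemma 1.2** (Zero test). *There is an integer $\kappa\ge2$, depending only on the data fixed above, with the following property. Let $u\ge1$ and $0\le a,z_1,\dots,z_\nu\le u$ be integers, let $B=\kappa u^{2\delta}$, and let $g\equiv\operatorname{code}(\mathbf z,B)\pmod{B^{T+1}}$.*

1. *If $P(a,\mathbf z)=0$, then $|V/B^T|\le1/4$ for some $k\in\mathbb Z$.*
2. *If $P(a,\mathbf z)\ne0$, then $|V/B^T|\ge3/4$ for every $k\in\mathbb Z$.*

*Proof.* With an indeterminate $t$, expand

$$\bigl(1+\operatorname{code}(\mathbf z,t)\bigr)^\delta\,C(a,t)=\sum_s\phi_s(a,\mathbf z)\,t^s .$$

The $\phi_s$ are integer polynomials of degree at most $2\delta$. The first factor on the left equals

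$$\sum_{\|\mathbf i\|\le\delta}\frac{\delta!}{\mathbf i!\,(\delta-\|\mathbf i\|)!}\,\mathbf z^{\mathbf i}\,t^{\mathbf i\cdot\mathbf n}.$$

Since $\mathbf n$ is separating, it follows that $\phi_T=\delta!\,P$. Choose $\kappa\ge2$ to be at least four times the sum of the absolute values of all coefficients of all $\phi_s$. Then $\sum_s|\phi_s(a,\mathbf z)|\le B/4$.

Now put $t=B$. By the congruence for $g$, there is an integer $k_0$, independent of $k$, with

$$V/B^T=\bigl[(k_0-k)B+\phi_T\bigr]+\sum_{s<T}\phi_sB^{s-T}.$$

The last sum has absolute value at most $1/4$. The bracket is an integer. As $|\phi_T|<B$, it vanishes exactly when $k=k_0$ and $P(a,\mathbf z)=0$. ∎

## 2. Lucas Sequences

For an integer $A\ge2$ put $d=A^2-1$ and $\alpha=A+\sqrt d$. Define integers $\chi_n=\chi_n(A)$ and $\psi_n=\psi_n(A)$ by

$$\alpha^n=\chi_n+\psi_n\sqrt d\qquad(n\in\mathbb Z).$$

The parameter is displayed only when it differs from $A$. Since $\alpha^{-1}=A-\sqrt d$, we have $\chi_{-n}=\chi_n>0$, $\psi_{-n}=-\psi_n$ and $\chi_n^2-d\psi_n^2=1$. In particular, $\chi_n$ and $\psi_n$ are coprime. We use the classical converse [Dav, §2].

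**Pell's equation.** *Every integer solution of $X^2-dY^2=1$ has the form $(X,Y)=(\pm\chi_n,\psi_n)$ with $n\in\mathbb Z$.*

**Lemma 2.1** (Elementary properties). *Let $m,r\ge1$.*

1. *The sequence $\psi_n$ is strictly increasing, and $\psi_n\ge2n$ for $n\ge2$. Also $\chi_n>(A-1)|\psi_n|$ for all $n$.*
2. *We have $\chi_n\equiv1$ and $\psi_n\equiv n\pmod{A-1}$. For $G\ge2$, the difference $\psi_n(G)-\psi_n(A)$ is a multiple of $G-A$.*
3. *If $s\equiv j\pmod{2m}$, then $\psi_s\equiv\pm\psi_j\pmod{\chi_m}$.*
4. *If $j=\langle r\rangle_m$, then $\psi_r^2\equiv\psi_j^2\pmod{\psi_m}$ and $2(A-1)\psi_j^2\le\psi_m$.*
5. *We have $\psi_m^2\mid\psi_r$ if and only if $m\psi_m\mid r$.*

*Proof.* (1), (2). By symmetry we may take $n\ge0$. The binomial theorem gives

$$\chi_n=\sum_i\binom n{2i}A^{n-2i}d^i,\qquad \psi_n=\sum_i\binom n{2i+1}A^{n-2i-1}d^i .$$

So $\psi_n$ increases strictly and is at least $nA^{n-1}$. The bound on $\chi_n$ follows from $\chi_n^2>d\psi_n^2$. Both sums are integer polynomials in $A$, with values $1$ and $n$ at $A=1$. This gives (2).

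(3) In $\mathbb Z[\sqrt d]$ we have $\alpha^{2m}=2\chi_m\alpha^m-1\equiv-1\pmod{\chi_m}$. Hence $\alpha^s\equiv\pm\alpha^j$.

(4) Write $r=qm\pm j$. Modulo $\psi_m$ we have $\alpha^{m}\equiv\alpha^{-m}\equiv\chi_m$, so $\psi_r\equiv\pm\chi_m^{|q|}\psi_j$. Square this and use $\chi_m^2\equiv1$. Since $2j\le m$, item (1) gives

$$\psi_m\ge\psi_{2j}=2\chi_j\psi_j\ge2(A-1)\psi_j^2.$$

(5) If $\psi_m\mid\psi_r$, then the number $\psi_j^2$ in (4) is a multiple of $\psi_m$ smaller than $\psi_m$, so $j=0$. Thus both sides of (5) imply $r=qm$ with $q\ge1$. Expanding $(\chi_m+\psi_m\sqrt d)^q$ then gives $\psi_r\equiv q\chi_m^{q-1}\psi_m\pmod{\psi_m^2}$. This is divisible by $\psi_m^2$ exactly when $\psi_m\mid q$. ∎

## 3. From a Lucas Number to a Code

By Lemma 2.1(4), every quotient $\psi_r^2/\psi_m$ is very close to an integer when $A$ is large. A weighted sum of many such quotients can therefore be rounded in one step. This is the central point of the proof.

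**Theorem I** (Rounding Theorem). *Let $c_1,\dots,c_N$, $m_1,\dots,m_N$ and $L$ be positive integers with $L\ge2\sum_ic_im_i$, and let $A=L+1$. For $r\ge1$ put*

$$\xi_r=\psi_r^2\sum_{i=1}^Nc_i\Bigl(1-\frac{m_i}{\psi_{m_i}}\Bigr).$$

*Then there is an integer $g_r$ such that*

$$|g_r-\xi_r|\le\frac14\qquad\text{and}\qquad g_r\equiv\sum_{i=1}^Nc_i\,\langle r\rangle_{m_i}^2\pmod L .$$

*Proof.* Let $r_i=\langle r\rangle_{m_i}$. By Lemma 2.1(4) there are integers $q_i$ with

$$\psi_r^2=q_i\psi_{m_i}+\psi_{r_i}^2,\qquad 0\le\frac{\psi_{r_i}^2}{\psi_{m_i}}\le\frac1{2L}.$$

Set $g_r=\sum_ic_i(\psi_r^2-m_iq_i)$. Then

$$g_r-\xi_r=\sum_ic_im_i\,\frac{\psi_{r_i}^2}{\psi_{m_i}},$$

which lies between $0$ and $1/4$. Finally, Lemma 2.1(2) gives

$$\psi_r^2-m_iq_i\equiv\psi_r^2-\psi_{m_i}q_i=\psi_{r_i}^2\equiv r_i^2\pmod L.\qquad∎$$

## 4. From Lucas Numbers to Diophantine Relations

**Definition 4.1** (Auxiliary polynomials). Given $b,L$ and $e,h,x,y$, set

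$$\begin{aligned}
A&=L+1, & d&=A^2-1, & X&=1+Lx,\\
Y&=b+Ly, & E&=eXY^2, & F&=dE^2+1,\\
G&=A+F(F-A), & H&=Y+F(b+Yh), & I&=(G^2-1)H^2+1 .
\end{aligned}$$

These definitions give at once

$$G\equiv A,\quad H\equiv Y\pmod F,\qquad\qquad F\equiv G\equiv1,\quad H\equiv b\pmod Y.\tag{4.1}$$

We consider the conditions

$$X^2-dY^2=1,\qquad FI\in\square,\qquad e\ne0.\tag{4.2}$$

**Theorem II** (Index Theorem). *Let $b\ge1$ and $L>2b$ be integers.*

1. *If integers $e,h,x,y$ satisfy (4.2), then $X=\chi_b$, $Y=\psi_b$, and $|E|=\psi_r$ for some $r\ge1$.*
2. *For every positive multiple $r$ of $2b\psi_b$, there are integers $e,h,x,y$ that satisfy (4.2) with $X=\chi_b$, $Y=\psi_b$ and $E=\psi_r$.*

*Proof.* **Part (1).** By Pell's equation, $(X,Y)=(\pm\chi_m,\psi_m)$ for some $m\in\mathbb Z$. Reduce modulo $L\ge3$ and use Lemma 2.1(2). This shows that $X=\chi_m$ and $m\equiv b\pmod L$. In particular $m\ne0$, so $E\ne0$, $F\ge A^2$, $G\ge2$ and $I\ge1$.

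By (4.1) we have $I\equiv dY^2+1=X^2\pmod F$, while $F\equiv1\pmod X$. So the positive integers $F$ and $I$ are coprime, and each is a square. Pell's equation now provides $r\ge1$ and $s\in\mathbb Z$ with

$$|E|=\psi_r,\qquad F=\chi_r^2,\qquad H=\psi_s(G).$$

Since $Y^2=\psi_{|m|}^2$ divides $\psi_r$, Lemma 2.1(5) gives $Y\mid r$.

Choose $j\equiv s\pmod{2r}$ with $|j|\le r$. By (4.1) and Lemma 2.1(2),(3),

$$Y\equiv H=\psi_s(G)\equiv\psi_s\equiv\pm\psi_j\pmod{\chi_r}.$$

Both $|Y|$ and $|\psi_j|$ are at most $\psi_r$, and $\psi_r<\chi_r/2$ by Lemma 2.1(1). Hence $Y=\pm\psi_j$, that is, $|j|=|m|$. On the other hand, $Y$ divides both $G-1$ and $r$, so

$$b\equiv H=\psi_s(G)\equiv s\equiv j\pmod Y.$$

Suppose that $m\ne b$. Then $|j|=|m|\ge L-b>b\ge1$. Lemma 2.1(1) gives $0<|j-b|<2|m|\le|Y|$, which contradicts the last congruence. Therefore $m=b$.

**Part (2).** By Lemma 2.1(2) we can choose $x,y$ with $X=\chi_b$ and $Y=\psi_b$. The coprime numbers $X$ and $Y^2$ both divide $\psi_r$, by Lemma 2.1(3) with $j=0$ and by Lemma 2.1(5). So $E=\psi_r$ for some $e\ne0$. Then $F=\chi_r^2$ and $G\ge2$.

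As $G\equiv A\pmod F$, we have $\psi_b(G)=Y+Fq$ for an integer $q$. Reducing modulo $Y$, where $F\equiv G\equiv1$, gives $q\equiv b$. Hence $H=\psi_b(G)$ for a suitable $h$. Then $I=\chi_b(G)^2$, and $FI$ is a square. ∎

## 5. Relation-Combining

We have only one square condition and one inequality to merge, and this can be done directly.

**Lemma 5.1** (A square and an inequality). *For integers $R$ and $S$, we have $S\in\square$ and $R>0$ if and only if some $w\in\mathbb N$ satisfies*

$$\bigl(w-(R-1)(S+1)\bigr)^2=S.$$

*Proof.* If $S\in\square$ and $R>0$, take $w=\sqrt S+(R-1)(S+1)$. Conversely, the equation makes $S$ a square, so $S\ge0$. If $R\le0$, its left side would be at least $(S+1)^2>S$. ∎

### 5.1. A Polynomial with Eight Unknowns in ℤ and ℕ

**Definition 5.2** (The polynomial $Q$). Let $P,\mathbf n,T,\kappa$ be as in Section 1, and put $N=4\nu$. For $1\le i\le N$, define the following polynomials in $a$ and $f$:

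$$b=N!\,(a+f^2+1),\qquad m_i=1+ib,\qquad B=\kappa\,m_N^{4\delta},$$

$$c_i=B^{\,n_{\lceil i/4\rceil}},\qquad L=m_1\cdots m_N\,B^{T+1}.$$

With these $b,B,L$, take $V$ from Definition 1.1 and $A,d,X,Y,E,F,G,H,I$ from Definition 4.1. Let $M_i$ be the coefficient of $t$ in the remainder of $(A+t)(X+Yt)^i$ modulo $t^2-d$. Finally, set

$$\begin{aligned}
M&=M_1\cdots M_N,\\
U&=Mg-E^2\sum_{i=1}^Nc_i\Bigl(M-m_i\prod_{l\ne i}M_l\Bigr),\\
R&=e^2\bigl(B^{2T}M^2-4B^{2T}U^2-4M^2V^2\bigr),\\
Q&=(X^2-dY^2-1)^2+\Bigl(\bigl(w-(R-1)(FI+1)\bigr)^2-FI\Bigr)^2 .
\end{aligned}$$

Thus $Q\in\mathbb Z[a,e,f,g,h,k,x,y,w]$.

**Theorem III** (Eight unknowns over $\mathbb Z$ and $\mathbb N$). *For every $a\in\mathbb N$, the following are equivalent:*

1. *$P(a,\mathbf z)=0$ for some $\mathbf z\in\mathbb N^\nu$;*
2. *$Q=0$ for some $e,f,g,h,k,x,y\in\mathbb Z$ and $w\in\mathbb N$.*

*Proof.* We begin with three observations that hold for all $a\in\mathbb N$ and $f\in\mathbb Z$.

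First, $c_i\le B^T$, $B\ge2$, and $\sum m_i\le\prod m_i$ because all $m_i\ge2$. Hence $L\ge2\sum c_im_i>2b$, so Theorems I and II apply.

Second, attach to each $r\ge1$ the tuple $\mathbf z(r)\in\mathbb N^\nu$ with entries

$$z_j(r)=\sum_{i=4j-3}^{4j}\langle r\rangle_{m_i}^2 .$$

Since $B^{T+1}\mid L$, the integer $g_r$ of Theorem I satisfies

$$g_r\equiv\operatorname{code}(\mathbf z(r),B)\pmod{B^{T+1}}.$$

Moreover, $z_j(r)\le4(m_N/2)^2=m_N^2$ and $a\le m_N^2$. So Lemma 1.2 applies to $\mathbf z(r)$ and $g_r$, with $u=m_N^2$.

Third, suppose that $X=\chi_b$, $Y=\psi_b$ and $|E|=\psi_r$. Then $(A+\sqrt d)(X+Y\sqrt d)^i=\alpha^{1+ib}$, so $M_i=\psi_{m_i}>0$. It follows that $U=M(g-\xi_r)$ and

$$R=(eB^TM)^2\,\Bigl(1-4(g-\xi_r)^2-4\,(V/B^T)^2\Bigr).\tag{5.1}$$

**The implication (1) ⟹ (2).** Let $P(a,\mathbf z)=0$. By Lagrange's theorem, every natural number is a sum of four squares. Write $z_j=r_{4j-3}^2+\dots+r_{4j}^2$ with all $r_i\in\mathbb N$, and choose $f$ so that $b\ge2\max_ir_i$.

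Each $m_i$ is coprime to $b$. The $m_i$ are also pairwise coprime: a prime dividing $m_i$ and $m_l$, with $i\ne l$, divides $(i-l)b$, and hence divides $b$ because $N!\mid b$. Furthermore, $b$ is even, and $\psi_b\equiv b\pmod{m_i}$ because $m_i\mid L$. So each $m_i$ is coprime to $2b\psi_b$. The Chinese remainder theorem gives $r\ge1$ with

$$r\equiv0\pmod{2b\psi_b},\qquad r\equiv r_i\pmod{m_i}\quad(1\le i\le N).$$

As $0\le r_i<m_i/2$, we have $\langle r\rangle_{m_i}=r_i$, and so $\mathbf z(r)=\mathbf z$.

Take $e,h,x,y$ from Theorem II(2), put $g=g_r$, and take $k$ from Lemma 1.2(1). Both $|g-\xi_r|$ and $|V/B^T|$ are at most $1/4$, so $R>0$ by (5.1). Since (4.2) holds, Lemma 5.1 with $S=FI$ provides $w\in\mathbb N$ with $Q=0$.

**The implication (2) ⟹ (1).** Let $Q=0$ with $w\ge0$. Then $X^2-dY^2=1$, and Lemma 5.1 gives $FI\in\square$ and $R>0$. In particular $e\ne0$, so (4.2) holds. By Theorem II(1), formula (5.1) is valid for some $r\ge1$. Hence

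$$|g-\xi_r|<\tfrac12\qquad\text{and}\qquad|V/B^T|<\tfrac12 .$$

The first inequality gives $|g-g_r|<3/4$, so $g=g_r$. The second then gives $P(a,\mathbf z(r))=0$, by Lemma 1.2(2). ∎

## 6. Universal Pairs

Appendix A shows that

$$\deg Q\le9000\,\nu^2\delta\,(T+1),\tag{6.1}$$

even after a quadratic polynomial has been substituted for $w$.

### 6.1. Proof of Theorem A

Let $(\nu,\delta)_{\mathbb N}$ be universal. Then $\nu,\delta\ge1$, since otherwise only finite sets and $\mathbb N$ could be represented. Represent a given Diophantine set over $\mathbb N$ by a polynomial $P$ of degree at most $\delta$ in $\nu$ unknowns, not all of which need occur. Construct $Q$ with $n_j=(\delta+1)^{j-1}$, so that $T+1\le(\delta+1)^\nu$, and substitute

$$w=w_1^2+w_2^2+w_3^2+w_4^2 .$$

By Theorem III and Lagrange's theorem, the resulting polynomial represents the same set over $\mathbb Z$. It has the eleven unknowns $e,f,g,h,k,x,y,w_1,\dots,w_4$. By (6.1), its degree is at most $9000\,\nu^2\delta(\delta+1)^\nu$.

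It remains to compare this with $\eta$. The binomial theorem gives $(3/2)^\nu\ge\nu/2+\nu(\nu-1)/8\ge\nu^2/8$. Also $\frac32(\delta+1)\le2\delta+1$. Therefore

$$9000\,\nu^2\delta(\delta+1)^\nu\le72\,000\,\delta(2\delta+1)^\nu<\eta(\nu,\delta).\qquad∎$$

### 6.2. Proof of Corollary B

We use three published results.

- The pair $(58,4)_{\mathbb N}$ is universal (Jones [Jon]).
- For a prime $p$ and $\delta\ge2$, there are $p$ distinct integers between $1$ and $p^\delta-1$ such that different multisets of $\delta$ of them have different sums (Bose and Chowla [BC]).
- For $w\in\mathbb N$, the number $4w+1$ is a sum of three squares (Gauss and Legendre). Exactly one of these squares is odd, so the values of $w_1^2+w_2^2+w_3^2+w_3$ on $\mathbb Z^3$ are exactly the natural numbers.

Take $\nu=58$, $\delta=4$ and $p=59$, and let $\beta_0<\dots<\beta_{58}$ be the Bose–Chowla integers. The numbers $n_j=\beta_j-\beta_0$ are separating, because

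$$\mathbf i\cdot\mathbf n+4\beta_0=(4-\|\mathbf i\|)\beta_0+\sum_{j=1}^{58}i_j\beta_j$$

is a sum of four of the $\beta_j$ and thus determines $\mathbf i$. Here $T+1\le4\cdot59^4$, so the bound (6.1) is at most $9000\cdot58^2\cdot16\cdot59^4<6\cdot10^{15}$.

Substituting $w=w_1^2+w_2^2+w_3^2+w_3$ in $Q$ gives the first pair. For the second, multiply the $2^7$ polynomials obtained from $Q$ by changing the signs of $e,f,g,h,k,x,y$, and let all eight unknowns range over $\mathbb N$. The degree is less than $128\cdot6\cdot10^{15}<8\cdot10^{17}$. ∎

## Appendix A. Degree Calculations

All degrees are total degrees in $a$ and the unknowns. Put $\lambda=16\,\delta(T+1)$. We have $\deg b=\deg m_i=2$ and $\deg B=8\delta$. Since $\nu\le T$,

$$\deg L=8\nu+8\delta(T+1)<\lambda .$$

Hence $A$, $X$, $Y$, $eB^T$ and all $c_im_i$ have degree at most $\lambda$. So does $V$, whose two terms have degrees at most $2\delta+8\delta T$ and $1+8\delta(T+1)$.

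To bound $M_i$, assign the degree $\lambda$ to $t$. Then $(A+t)(X+Yt)^i$ has degree at most $(2i+1)\lambda$, and replacing $t^2$ by $d$ does not increase it. Thus $\deg M_i\le2i\lambda$, and $\deg M\le N(N+1)\lambda\le20\nu^2\lambda$. The other bounds follow directly from the definitions:

| Polynomial | $d$ | $E$ | $F$ | $G$ | $H$ | $I$ | $U$ | $R$ |
|---|---|---|---|---|---|---|---|---|
| Bound for degree$/\lambda$ | $2$ | $4$ | $10$ | $20$ | $12$ | $64$ | $20\nu^2+9$ | $40\nu^2+20$ |

If $w$ has degree at most two, we obtain

$$\deg Q\le4\,(40\nu^2+20+10+64)\,\lambda\le536\,\nu^2\lambda=8576\,\nu^2\delta\,(T+1),$$

which proves (6.1).
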